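\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\End}{{\sf End}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\gr}{\mathrm{gr}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Partial corepresentations and zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the idempotent measuring the non-coassociativity of a partial comodule over a Hopf algebra $H$ is invariant under every Hopf quotient of $H$ whose tensor powers embed in division rings. Hopf algebras with this embedding property, such as the quantum groups $\Oo_q(SL_n)$ and $U_q(\mathfrak g)$, roots of unity included, therefore have only global partial comodules. An extension of one of them by a finite dimensional Hopf algebra $H_0$ satisfies the fundamental theorem for partial comodules exactly when $H_0$ does. We also obtain a Hilbert basis theorem for comodule algebras generated by the translates of central elements. For an arbitrary $H$ with bijective antipode, we show that a finitely generated partial comodule is a finitely generated module over an affine algebra, and that it can have exponential growth.
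\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every comodule over a coalgebra is the sum of its finite dimensional subcomodules. This fundamental theorem is what makes it possible to treat algebraic groups and quantum groups by Tannakian methods. Partial comodules over a Hopf algebra $H$ were introduced in \cite{ABCQV}, as a dual counterpart of the partial representations of \cite{ABV}, and it was found there that the theorem does not carry over. Already for Sweedler's four-dimensional Hopf algebra, there is a partial coaction on $k[z]$ without nonzero finite dimensional partial subcomodules. The universal coalgebra $H^{par}$ of \cite{ABCQV} only describes the \emph{regular} partial comodules, those that do satisfy the theorem.

Two questions arise from this. Which Hopf algebras have non-global partial comodules? And for which of them is every partial comodule regular?

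For algebraic groups, the first question is tied to connectedness. It is proved in \cite{BHV} that all partial comodules over the coordinate algebra of a connected linear algebraic group are global. The proof pairs this algebra with the enveloping algebra of the Lie algebra, which has only global partial modules. The latter fact was extended to connected Hopf algebras in \cite{FHA}. This method does not reach quantum groups. For instance, $U_q(\mathfrak{sl}_2)$ maps onto the group algebra of the group of order two, and so it has non-global partial modules.

In this paper we use a different feature of a connected group, namely that its coordinate algebra has no zero divisors. We call a Hopf algebra \emph{strongly integral} if each of its tensor powers embeds in a division ring. Our main result (Theorems \ref{main} and \ref{reduction}) is the following.

\medskip
\noindent{\bf Theorem.}
{\it Let $p:H\to L$ be a morphism of Hopf algebras over a field, with $L$ strongly integral.
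\begin{enumerate}[(i)]
\item For every partial $H$-comodule $M$ and every $m\in M$, the element $m^{[0][0]}\ot m^{[0][1]}S(m^{[1]})$ lies in $M\ot H^{\co p}$. In particular, every partial $L$-comodule is global.
\item Suppose that $H^{\co p}$ is contained in a finite dimensional Hopf subalgebra $H_0$. Then all partial $H$-comodules are regular if and only if all partial $H_0$-comodules are regular.
\end{enumerate}}
\medskip

There is no assumption on the characteristic, on cosemisimplicity or on the existence of finite dimensional modules. The theorem applies to $\Oo_q(SL_n)$ and to $U_q(\mathfrak g)$, at generic parameters and at roots of unity, and to all connected Hopf algebras in characteristic zero. It contains the theorem of \cite{BHV}.

After the preliminaries in Section \ref{prelim}, we attach in Section \ref{defect} to each partial comodule an idempotent, its \emph{defect}. It is subcentral, in the terminology of \cite{BHSV}. We use it to prove a weak form of the fundamental theorem for every Hopf algebra with bijective antipode: a finitely generated partial comodule is a finitely generated module over a finitely generated algebra of operators.

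In Section \ref{constant} we prove the main theorem. The iterated translates of the defect commute with each other and lie in a space of bounded dimension over a division ring. We show that if the defect moves at all, then arbitrarily many of these translates are linearly independent.

In Section \ref{hilbert} we apply the same idea to central elements that need not be idempotent. When the tensor powers of $H$ are Ore domains, a comodule algebra generated by the translates of finitely many central elements is Noetherian and grows at most like a polynomial ring.

In the last section, we show that the structure algebra of any finite dimensional Yetter--Drinfeld module is a cyclic partial comodule over a suitable Hopf algebra. This gives partial comodules of exponential growth, and shows that the result of Section \ref{hilbert} fails for general Hopf algebras.

These results fall short of a complete answer to the two questions above. The criterion for globality is sufficient, and we do not show that it is necessary. For extensions, regularity is reduced to the finite dimensional case, which we do not decide. We also leave open whether finitely generated partial comodules are Noetherian in general.\\

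{\bf Notations.} We work over a field $k$, and unadorned tensor products are over $k$. We write $\Delta(h)=h_{(1)}\ot h_{(2)}$ for the comultiplication, $\epsilon$ for the counit and $S$ for the antipode of a Hopf algebra. Identity maps are denoted by $I$. For a morphism of Hopf algebras $p:H\to L$ we put
\[
H^{\co p}=\{h\in H\mid h_{(1)}\ot p(h_{(2)})=h\ot 1\}.
\]
The \emph{coefficients} of $t\in M\ot X$ are the elements $(I\ot\phi)(t)\in M$, where $\phi\in X^*$.

\section{Algebraic preliminaries}\label{prelim}

\subsection{Partial comodules}

\begin{definition}[\cite{ABCQV}]
A \emph{partial $H$-comodule} is a vector space $M$ with a linear map $\rho:M\to M\ot H$, $m\mapsto m^{[0]}\ot m^{[1]}$, such that for all $m\in M$
\begin{enumerate}[leftmargin=1.7cm]
\item[(PCM1)] $m^{[0]}\epsilon(m^{[1]})=m$;
\item[(PCM2)] $m^{[0][0]}\ot {m^{[0][1]}}_{(1)}\ot {m^{[0][1]}}_{(2)}S(m^{[1]})=m^{[0][0][0]}\ot m^{[0][0][1]}\ot m^{[0][1]}S(m^{[1]})$;
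\item[(PCM3)] $m^{[0][0]}\ot m^{[0][1]}S({m^{[1]}}_{(1)})\ot {m^{[1]}}_{(2)}=m^{[0][0][0]}\ot m^{[0][0][1]}S(m^{[0][1]})\ot m^{[1]}$.
\end{enumerate}
It is \emph{global} if $\rho$ is coassociative, and \emph{regular} if it is the sum of its finite dimensional partial subcomodules. As in \cite{BHV}, we call $H$ \emph{regular} if all partial $H$-comodules are regular.
\end{definition}

By \cite[Lemma 3.3]{ABCQV}, a partial comodule also satisfies
\begin{enumerate}[leftmargin=1.7cm]
\item[(PCM5)] $m^{[0][0]}\ot S(m^{[0][1]}){m^{[1]}}_{(1)}\ot {m^{[1]}}_{(2)}=m^{[0][0][0]}\ot S(m^{[0][0][1]})m^{[0][1]}\ot m^{[1]}$.
\end{enumerate}
We will use three further known facts.
\begin{enumerate}[(F1)]
\item If $(B,\rho)$ is a right $H$-comodule algebra and $e\in B$ is a central idempotent, then $Be$ is a partial comodule with coaction $y\mapsto\rho(y)(e\ot 1)$; see \cite[\S 2.1]{BHSV} and \cite[\S 3]{ABCQV}.
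\item For a finite dimensional Hopf algebra $K$, let $K_{par}$ be the algebra whose modules are the partial $K$-modules, with generators $[\phi]$ for $\phi\in K$. Its subalgebra $A_{par}(K)$ generated by the elements $\varepsilon_\phi=[\phi_{(1)}][S(\phi_{(2)})]$, which depend linearly on $\phi$, has the defining relations
\begin{equation}\label{Apar}
\varepsilon_1=1,\qquad
\varepsilon_\phi=\varepsilon_{\phi_{(1)}}\varepsilon_{\phi_{(2)}},\qquad
\varepsilon_{\phi_{(1)}}\varepsilon_{\phi_{(2)}\psi}=\varepsilon_{\phi_{(1)}\psi}\varepsilon_{\phi_{(2)}};
\end{equation}
see \cite{ABV} and \cite[\S 2.3]{ABCQV}.
\item For a finite dimensional Hopf algebra $H_0$, partial $H_0$-comodules are the same as $(H_0^*)_{par}$-modules, and $H_0$ is regular if and only if $(H_0^*)_{par}$ is finite dimensional \cite[\S 1.3]{BHV}.
\end{enumerate}

\subsection{Strongly integral Hopf algebras}

\begin{definition}
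An algebra $L$ is \emph{strongly integral} if, for every $m\geq 1$, the algebra $L^{\ot m}$ embeds in a division ring.
\end{definition}

This property passes to subalgebras. It holds whenever all the $L^{\ot m}$ are Ore domains, for instance Noetherian domains.

\begin{examples}\label{examples}
\begin{enumerate}
\item The coordinate algebra of a smooth connected affine algebraic group is strongly integral, because all powers of the group are irreducible varieties.
\item A tensor product of iterated Ore extensions of $k$, all twisted by automorphisms, is again such an extension, and hence a Noetherian domain. This applies to quantum matrices, and so to their localization $\Oo_q(GL_n)$. It also covers $\Oo_q(SL_n)$, since $\Oo_q(GL_n)\cong\Oo_q(SL_n)[t^{\pm1}]$ as algebras. Here $q\in k^\times$ is arbitrary; see \cite[Chapter I.2]{BG}.
\item The De Concini--Kac algebra $U_q(\mathfrak g)$ has a filtration whose associated graded algebra is a localized quantum affine space \cite{DK}. The tensor powers inherit such filtrations, so they are Noetherian domains. Roots of unity are allowed.
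\item Let $L$ be a connected Hopf algebra in characteristic zero, such as an enveloping algebra or a Yangian. The graded algebra associated to its coradical filtration is a polynomial ring, possibly in infinitely many variables; see \cite{Zh}. By Cohn's theorem \cite{Cohn}, a filtered algebra whose associated graded algebra is a commutative domain embeds in a division ring. So $L$ is strongly integral.
\item The group algebra of an orderable group is strongly integral, by the Malcev--Neumann construction.
\end{enumerate}
\end{examples}

\section{The defect of a partial comodule}\label{defect}

Fix a vector space $M$. For an algebra $R$, let
\[
\Ee(R)=\Hom(M,M\ot R).
\]
We identify $\Ee(R)$ with the algebra of right $R$-linear endomorphisms of $M\ot R$, and we write $x$ for $x\ot 1\in M\ot R$. A linear map $f:R\to R'$ induces a linear map $\Ee(R)\to\Ee(R')$ by composition with $I\ot f$. We denote this map by $f$ as well. It is a morphism of algebras if $f$ is one. For $X\in\Ee(H)$, we write $X_1,X_2\in\Ee(H\ot H)$ for the images of $X$ under $h\mapsto h\ot 1$ and $h\mapsto 1\ot h$.

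Now let $(M,\rho)$ be a partial $H$-comodule. We write $T$ for $\rho$ viewed as an element of $\Ee(H)$, and we put $T'=S(T)$.

\begin{definition}
The \emph{defect} of $M$ is the element $\pi=TT'\in\Ee(H)$. Explicitly,
\[
\pi(m\ot h)=m^{[0][0]}\ot m^{[0][1]}S(m^{[1]})h .
\]
For $\phi\in H^*$ we put $\varepsilon_\phi=\phi(\pi)\in\End(M)$. The \emph{defect algebra} $A_M$ is the subalgebra of $\End(M)$ generated by all the $\varepsilon_\phi$.
\end{definition}

This is the projection considered in \cite[\S 3]{ABCQV}. The identities below are operator versions of identities in \cite{ABV} and \cite[\S 5]{ABCQV}. We give a proof that needs neither regularity nor an invertible antipode.

\begin{lemma}\label{identities}
For every partial comodule the following hold.
\begin{enumerate}[(i)]
\item $\epsilon(\pi)=1$, $\pi T=T$ and $\pi^2=\pi$.
\item $T_1T_2=\pi_1\Delta(T)$.
\item $T_1\pi_2=\Delta(\pi)T_1$.
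\item $\pi_1\Delta(\pi)=\Delta(\pi)\pi_1$.
\item $M$ is global if and only if $\pi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the present notation, (PCM2), (PCM3) and (PCM5) read
\begin{align}
\Delta(T)\,T'_2&=T_1\pi_2,\label{a2}\\
T_1\,(S\ot I)\Delta(T)&=\pi_1T_2,\label{a3}\\
T'_1\,\Delta(T)&=T'_1T_1T_2.\label{a5}
\end{align}

\underline{(i)}. The first identity follows from (PCM1). Applying the multiplication $H\ot H\to H$ to \eqref{a3} gives $T=\pi T$. Hence $\pi^2=\pi TT'=\pi$.

\underline{(ii)}. Multiply \eqref{a5} on the left by $T_1$ and use (i).

\underline{(iii)}. Applying the linear map $h\ot h'\mapsto h_{(1)}\ot h_{(2)}S(h')$ to \eqref{a5} gives
\[
\Delta(T')\,T_1=\Delta(T'T)\,T'_2 .
\]
Multiply on the left by $\Delta(T)$. By (i) and \eqref{a2} we obtain $\Delta(\pi)T_1=\Delta(T)T'_2=T_1\pi_2$.

\underline{(iv)}. Applying $h\ot h'\mapsto S(h')\ot h$ to \eqref{a3} gives $T_2\Delta(T')=\pi_2T'_1$. Using (ii), this identity, and (iii), we find
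\[
\pi_1\Delta(\pi)=T_1T_2\,\Delta(T')=T_1\pi_2T'_1=\Delta(\pi)T_1T'_1=\Delta(\pi)\pi_1 .
\]

\underline{(v)}. If $\pi=1$, then (ii) is the coassociativity of $\rho$. The converse follows from the antipode axiom.
\end{proof}

The next result holds for all Hopf algebras, and it is what remains of the fundamental theorem in general.

\begin{proposition}\label{weak}
Let $M$ be a partial $H$-comodule generated by finitely many elements $x_1,\dots,x_r$. Let $N$ be the finite dimensional space spanned by the coefficients of the $\rho(x_i)$.
\begin{enumerate}[(i)]
\item We have $M=A_MN$.
\item If the antipode is bijective, then there is a finite dimensional subcoalgebra $D\subseteq H$ with $\pi(M\ot 1)\subseteq M\ot D$. In particular, $A_M$ is generated by $\dim D$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{(i)}. The space $M'=A_MN$ contains the $x_i$. Evaluating Lemma \ref{identities}(ii) at $x_i$ shows that $\rho(N)\subseteq M'\ot H$. Suppose that $y\in M$ satisfies $\rho(y)\in M'\ot H$. By Lemma \ref{identities}(iii),
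\[
T_1\pi_2\,y=\Delta(\pi)T_1y\in M'\ot H\ot H .
\]
Applying $\phi\in H^*$ to the last factor gives $\rho(\varepsilon_\phi y)\in M'\ot H$. By induction, $M'$ is a partial subcomodule, and so $M'=M$.

\underline{(ii)}. Choose a finite dimensional subcoalgebra $D$ with $\pi(N\ot 1)\subseteq M\ot D$, and let
\[
M_D=\{y\in M\mid \pi y\in M\ot D\}.
\]
By (i), it suffices to show that $M_D$ is stable under $A_M$. For $y\in M_D$, Lemma \ref{identities}(iv) gives
\[
\Delta(\pi)\pi_1y=\pi_1\Delta(\pi)y\in M\ot H\ot D .
\]
The linear map $h\ot h'\mapsto S^{-1}(h'_{(1)})h\ot h'_{(2)}$ preserves $H\ot D$, and it sends $\Delta(a)(b\ot 1)$ to $b\ot a$. Applying it, we find $\pi_2\pi_1y\in M\ot H\ot D$. This says that $\varepsilon_\phi y\in M_D$ for all $\phi\in H^*$.
\end{proof}

\section{The defect is locally constant}\label{constant}

\subsection{Independence of translates}

The following lemma is the key to the main theorem. It uses only two of the properties of the defect.

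\begin{lemma}\label{key}
Let $M$ be a vector space and let $\pi\in\Ee(H)$ be an idempotent such that $\pi_1$ commutes with $\Delta(\pi)$. Let $p:H\to L$ be a morphism of Hopf algebras with $L$ strongly integral. Then
\[
(I\ot p)\Delta(\pi)=\pi\ot 1\qquad\text{in }\Ee(H\ot L).
\]
\end{lemma}

\begin{proof}
The elements $a=\pi\ot 1$ and $b=(I\ot p)\Delta(\pi)$ are commuting idempotents. Suppose that $a\neq b$. Then $(1-a)b\neq0$ or $a(1-b)\neq0$. The idempotent $1-\pi$ satisfies the same hypothesis as $\pi$, so we may assume that $(1-a)b\neq0$. Choose $x\in M$ with
\begin{equation}\label{moves}
(1-a)b\,x\neq0 .
\end{equation}
Choose also a finite dimensional subspace $N\subseteq M$ and a finite dimensional subcoalgebra $C\subseteq H$ with $\pi x\in N\ot C$. Put $m=\dim(N\ot C)+1$.

For $0\leq j\leq m$, consider the algebra morphism
\[
\delta_j:H\to H\ot L^{\ot m},\qquad
\delta_j(h)=h_{(1)}\ot p(h_{(2)})\ot\cdots\ot p(h_{(j+1)})\ot 1^{\ot(m-j)},
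\]
and the idempotent $e_j=\delta_j(\pi)\in\Ee(H\ot L^{\ot m})$. For $i<j$, the elements $e_i$ and $e_j$ are the images of $\pi_1$ and $\Delta(\pi)$ under the algebra morphism $H\ot H\to H\ot L^{\ot m}$ given by
\[
h\ot h'\mapsto h_{(1)}\ot p(h_{(2)})\ot\cdots\ot p(h_{(i+1)})\ot p(h'_{(1)})\ot\cdots\ot p(h'_{(j-i)})\ot 1^{\ot(m-j)} .
\]
Hence the $e_j$ commute with each other.

For $1\leq s\leq m$, put
\[
F_s=(1-e_0)\cdots(1-e_{s-1})\,e_s\cdots e_m .
\]
Then $F_se_j=F_s$ if $j\geq s$, and $F_se_j=0$ if $j<s$. Apply the counit to all factors $L$ except the $s$-th one. This is an algebra morphism $H\ot L^{\ot m}\to H\ot L$. It sends $e_j$ to $a$ if $j<s$ and to $b$ if $j\geq s$, so it sends $F_s$ to $(1-a)b$. By \eqref{moves}, we have $F_sx\neq0$ for every $s$.

Now embed $L^{\ot m}$ in a division ring $\DD$, which is a $k$-algebra after replacing it by the centralizer of $k$. The $e_j$ extend to endomorphisms of the right $\DD$-vector space $M\ot H\ot\DD$. The $m$ vectors $e_1x,\dots,e_mx$ lie in $N\ot C\ot\DD$, which has dimension $m-1$ over $\DD$. Hence there are $c_1,\dots,c_m\in\DD$, not all zero, with
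\[
\sum_{j=1}^m(e_jx)\,c_j=0 .
\]
Applying $F_s$ gives $(F_sx)(c_s+\cdots+c_m)=0$. Since $F_sx\neq0$, we get $c_s+\cdots+c_m=0$ for every $s$. Thus all the $c_j$ vanish, which is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $p:H\to L$ be a morphism of Hopf algebras with $L$ strongly integral. Then the defect of every partial $H$-comodule $M$ satisfies
\[
\pi(M\ot 1)\subseteq M\ot H^{\co p}.
\]
In particular, every partial comodule over a strongly integral Hopf algebra is global.
\end{theorem}

\begin{proof}
By Lemma \ref{identities}(i) and (iv), Lemma \ref{key} applies to $\pi$, and its conclusion is the first assertion. If $p$ is the identity of $H$, then $H^{\co p}=k1$. Since $\epsilon(\pi)=1$, this forces $\pi=1$. Hence $M$ is global by Lemma \ref{identities}(v).
\end{proof}

\begin{corollary}\label{coinv}
Let $H$ be strongly integral, for instance one of the Hopf algebras in Examples \ref{examples}.
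\begin{enumerate}[(i)]
\item The canonical map $H^{par}\to H$ is an isomorphism of coalgebras.
\item Every central idempotent of a right $H$-comodule algebra is coinvariant.
\end{enumerate}
\end{corollary}

\begin{proof}
\underline{(i)}. By \cite[\S 5.1]{ABCQV}, the canonical map identifies finite dimensional $H^{par}$-comodules with finite dimensional partial $H$-comodules. These are global, and a coalgebra is determined by its finite dimensional comodules together with their underlying spaces.

\underline{(ii)}. Let $e$ be a central idempotent of a comodule algebra $(B,\rho)$. Take $M=B$, and let $\pi$ be left multiplication by $\rho(e)$ on $B\ot H$. Since $e\ot 1$ commutes with $\rho(e)$, the element $\rho(e)\ot 1$ commutes with $(\rho\ot I)\rho(e)=(I\ot\Delta)\rho(e)$. Lemma \ref{key} gives $(I\ot\Delta)\rho(e)=\rho(e)\ot 1$. Applying the counit to the middle factor gives $\rho(e)=e\ot 1$.
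\end{proof}

A domain without a free subalgebra on two generators is an Ore domain. So the theorem can also be read as a way to find zero divisors.

\begin{corollary}
If a Hopf algebra of finite Gelfand--Kirillov dimension has a non-global partial comodule, then one of its tensor powers has zero divisors.
\end{corollary}

\subsection{Reduction to the components}

Let $G$ be a smooth affine algebraic group and let $p:\Oo(G)\to\Oo(G^\circ)$ be the restriction to the identity component. Then $\Oo(G)^{\co p}=\Oo(G/G^\circ)$. In this case Theorem \ref{main} says that the defect is a locally constant function on $G$. The next theorem draws the consequence in general.

\begin{theorem}\label{reduction}
Let $p:H\to L$ be a morphism of Hopf algebras with $L$ strongly integral. Suppose that $H^{\co p}$ is contained in a finite dimensional Hopf subalgebra $H_0\subseteq H$.
\begin{enumerate}[(i)]
\item For every partial $H$-comodule $M$, the defect algebra $A_M$ is a quotient of $A_{par}(H_0^*)$. If $M$ is finitely generated, then it is a finitely generated $A_{par}(H_0^*)$-module.
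\item $H$ is regular if and only if $H_0$ is regular.
\item All partial $H$-comodules are global if and only if all partial $H_0$-comodules are global.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{(i)}. By Theorem \ref{main}, we have $\pi\in\End(M)\ot H_0$. Hence $\varepsilon_\phi$ depends only on the restriction of $\phi$ to $H_0$. Evaluate the identities $\epsilon(\pi)=1$, $\pi^2=\pi$ and $\pi_1\Delta(\pi)=\Delta(\pi)\pi_1$ on elements of $H_0^*$. This gives exactly the relations \eqref{Apar}, so the first claim follows from (F2). The second follows from Proposition \ref{weak}(i).

\underline{(ii)}. If $H_0$ is regular, then $A_{par}(H_0^*)$ is finite dimensional by (F3). By (i), every finitely generated partial $H$-comodule is then finite dimensional. Conversely, a partial $H_0$-comodule is a partial $H$-comodule with the same partial subcomodules. So regularity passes from $H$ to $H_0$.

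\underline{(iii)}. Suppose that all partial $H_0$-comodules are global. By (F3), this applies to the regular module of $(H_0^*)_{par}$, so $\varepsilon_\phi=\phi(1)$ in $A_{par}(H_0^*)$ for all $\phi$. By (i), every partial $H$-comodule has defect $1$, and hence is global. The converse follows as in (ii).
\end{proof}

\begin{example}
For a finite group $\Gamma$, the algebra $(k\Gamma)_{par}$ is a finite dimensional groupoid algebra; see \cite{ABV}. Hence every extension
\[
k\to (k\Gamma)^*\to H\to L\to k
\]
with $L$ strongly integral is regular. For such an $H$, the coalgebra $H^{par}$ describes all partial comodules. This covers possibly disconnected smooth algebraic groups, and also quantum groups with a finite group of components.
\end{example}

\section{Translates of central elements}\label{hilbert}

Corollary \ref{coinv}(ii) says that central idempotents do not move. Other central elements can move, and their translates are in general not central. We show that these translates still generate an algebra of polynomial size.

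We need the following graded form of Nakayama's lemma. It is a module version of \cite[Lemma 8.2]{ATV}.

\begin{lemma}\label{nakayama}
Let $\Lambda$ be an $\mathbb N$-graded ring, $z\in\Lambda_1$ a central element and $N$ an $\mathbb N$-graded right $\Lambda$-module. If $N/Nz$ is Noetherian, then so is $N$.
\end{lemma}

\begin{proof}
The module $\bigoplus_iNz^i/Nz^{i+1}$ over $\Lambda[Z]$ is a quotient of $(N/Nz)[Z]$. So it is Noetherian, by the Hilbert basis theorem for modules. The $z$-adic filtration is finite in each degree. Therefore a strict inclusion of graded submodules of $N$ gives a strict inclusion of their associated graded modules. Hence graded submodules of $N$ satisfy the ascending chain condition. Passing to leading terms gives the same for all submodules.
\end{proof}

\begin{theorem}\label{basis}
Let $H$ be a Hopf algebra with bijective antipode, all of whose tensor powers are left and right Ore domains. Let $B$ be a right $H$-comodule algebra and let $z_1,\dots,z_r$ be central elements of $B$. Let $V$ be the subcomodule that they generate, put $n=\dim V$, and suppose that $V$ generates $B$ as an algebra. Then:
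\begin{enumerate}[(i)]
\item $B$ is left and right Noetherian;
\item $\dim(k+V)^d\leq\binom{n+d}{d}$ for all $d$;
\item if all the $z_i$ are algebraic over $k$, then $B$ is finite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
The spaces $(k+V)^d$ form a filtration of $B$ by subcomodules. The associated graded comodule algebra is generated by its component of degree one. That component has dimension at most $n$, and it is generated as a comodule by the central elements $\bar z_i$. Moreover $\bar z_i$ is nilpotent if $z_i$ is algebraic. All three assertions lift from $\gr B$ to $B$. We may therefore assume that $B$ is graded, with $B_0=k$ and $B_1=V$, and that in (iii) the $z_i$ are nilpotent. We write the coaction as $b\mapsto b_{(0)}\ot b_{(1)}$.

Let $\DD_j$ be the division ring of fractions of $H^{\ot j}$, with $\DD_0=k$. We regard $H$ as the last tensor factor of $H^{\ot(j+1)}\subseteq\DD_{j+1}$. It commutes with $\DD_j$. By taking common denominators, one sees that the multiplication map $\DD_j\ot H\to\DD_{j+1}$ is injective. So elements of $H$ that are linearly independent over $k$ remain right linearly independent over $\DD_j$.

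Call \emph{$j$-module} a graded $(\DD_j,B)$-bimodule $N$, with $k$ acting centrally, that is generated by one nonzero element $x$ of degree zero. Let
\[
h_N(t)=\sum_d\dim_{\DD_j}(N_d)\,t^d .
\]

\emph{Claim. If $N$ is a $j$-module with $\dim_{\DD_j}N_1=s$, then $N$ is Noetherian as a bimodule, and $h_N(t)\leq(1-t)^{-s}$ coefficientwise. If $z_i^{\ell}=0$ for all $i$, then $h_N(t)\leq(1+t+\cdots+t^{\ell-1})^s$.}

We use induction on $s$, for all $j$ at once. If $s=0$, then $N=N_0$ and the claim is clear. Let $s>0$. Consider $N^\sharp=\DD_{j+1}\ot_{\DD_j}N$, with the right $B$-action
\[
(c\ot y)\cdot b=c\,b_{(1)}\ot y\,b_{(0)} .
\]
This action is well defined because $H$ commutes with $\DD_j$. The identity
\[
c\ot xb=\bigl(c\,S^{-1}(b_{(1)})\ot x\bigr)\cdot b_{(0)}
\]
shows that $N^\sharp$ is a $(j+1)$-module generated by $1\ot x$. We have $h_{N^\sharp}=h_N$. The assignment $P\mapsto\DD_{j+1}\ot_{\DD_j}P$ embeds the lattice of subbimodules of $N$ in that of $N^\sharp$. So it suffices to prove the claim for $N^\sharp$.

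Write the coaction of $z_i$ as $\sum_\alpha v_{i\alpha}\ot h_{i\alpha}$, where the $h_{i\alpha}$ are linearly independent for each fixed $i$. The $v_{i\alpha}$ span $V$. Since $N_1\neq0$, there are $i$ and $\alpha$ with $xv_{i\alpha}\neq0$. As the $h_{i\alpha}$ are right linearly independent over $\DD_j$, it follows that
\[
(1\ot x)\cdot z_i=\sum_\alpha h_{i\alpha}\ot xv_{i\alpha}\neq0 .
\]
Since $z_i$ is central, $N'=N^\sharp/N^\sharp z_i$ is a $(j+1)$-module, and its component of degree one has dimension $s-1$. The induction hypothesis applies to $N'$.

By Lemma \ref{nakayama}, applied to $\Lambda=\DD_{j+1}^{op}\ot B$, the bimodule $N^\sharp$ is Noetherian. Each $N^\sharp z_i^a/N^\sharp z_i^{a+1}$ is a quotient of $N'$ shifted by $a$, and it is zero if $z_i^a=0$. This gives both bounds on $h_{N^\sharp}$ and proves the claim.

Taking $j=0$ and $N=B$, we obtain (ii), (iii) and the right Noetherian property. For the left Noetherian property, apply the same argument to the $H^{op}$-comodule algebra $B^{op}$.
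\end{proof}

\begin{remark}
The hypothesis on $H$ holds for the Hopf algebras in Examples \ref{examples}(1)--(3). By (iii), for these Hopf algebras the translates of finitely many algebraic central elements always generate a finite dimensional algebra, in any characteristic.
\end{remark}

\section{Partial comodules of exponential growth}\label{growth}

We now extend the irregular partial comodule $k[z]$ of \cite{ABCQV} to a general construction. In this section the characteristic of $k$ is different from $2$.

Let $K_0$ be a Hopf algebra with bijective antipode, and let $W$ be a finite dimensional left-left Yetter--Drinfeld module over $K_0$. Its braiding is
\[
c(w\ot w')=w_{(-1)}\cdot w'\ot w_{(0)} .
\]
The \emph{structure algebra} of $W$ is the quotient $A$ of the tensor algebra $T(W)$ by the ideal generated by the image of $I-c$. It is a graded $K_0$-module algebra. By induction on the degree of $a$,
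\begin{equation}\label{braided}
wa=(w_{(-1)}\cdot a)\,w_{(0)}\qquad(w\in W,\ a\in A).
\end{equation}

\begin{theorem}\label{universal}
There is a Hopf algebra $H$ with bijective antipode with the following properties.
\begin{enumerate}[(i)]
\item The algebra $B=A[u]/(u^2-1)$ is a right $H$-comodule algebra. It is generated as an algebra by the subcomodule generated by the central element $u$.
\item The space $A$ is a partial $H$-comodule generated by $1$. The coefficients of the $d$-fold coaction of $1$ span a space containing $A_0\oplus\cdots\oplus A_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_2=\{1,g\}$ and $K_1=K_0\ot kC_2$. Let $\widetilde W=\{\tilde w\mid w\in W\}$ be a copy of $W$, on which $g$ acts by $-1$ and whose coaction is $\tilde w\mapsto w_{(-1)}g\ot\tilde w_{(0)}$. This is a Yetter--Drinfeld module over $K_1$. The bosonization $K=T(\widetilde W)\#K_1$ is a Hopf algebra with bijective antipode. It is generated by $K_1$ and $\widetilde W$, subject to
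\[
h\tilde w=\widetilde{h_{(1)}\cdot w}\;h_{(2)}\quad(h\in K_0),\qquad g\tilde w=-\tilde wg .
\]
Its comultiplication satisfies
\[
\Delta(\tilde w)=\tilde w\ot 1+w_{(-1)}g\ot\tilde w_{(0)} .
\]

For $a\in A$, $h\in K_0$ and $i\in\{0,1\}$, define
\[
h\cdot(au^i)=(h\cdot a)u^i,\qquad
g\cdot(au^i)=(-1)^iau^i,\qquad
\tilde w\cdot a=0,\qquad
\tilde w\cdot(au)=wa .
\]
These operators satisfy the relations of $K$, and $B$ is clearly a $K_1$-module algebra. It remains to check that
\[
\tilde w\cdot(bb')=(\tilde w\cdot b)b'+(w_{(-1)}g\cdot b)(\tilde w_{(0)}\cdot b') .
\]
There are four cases, where $a,a'\in A$.
\begin{itemize}
\item For $(b,b')=(a,a')$, both sides are zero.
\item For $(b,b')=(au,a')$, both sides equal $waa'$.
\item For $(b,b')=(a,a'u)$, the identity reads $waa'=(w_{(-1)}\cdot a)w_{(0)}a'$, which holds by \eqref{braided}.
\item For $(b,b')=(au,a'u)$, it reads $0=waa'u-(w_{(-1)}\cdot a)w_{(0)}a'u$, which again holds by \eqref{braided}.
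\end{itemize}
So $B$ is a $K$-module algebra.

The finite dimensional subspaces $A_{d+1}\oplus A_du$ and $A_0$ are submodules, and their sum is $B$. Hence $B$ is a right comodule algebra over the Sweedler dual $H=K^\circ$, whose antipode is bijective. The subcomodule generated by $u$ is $K\cdot u=ku\oplus W$. This proves (i).

Let $e=\frac12(1+u)$. By (F1), the space $Be=Ae\cong A$ is a partial $H$-comodule. Evaluating its coaction at $\kappa\in K$ gives the operator $y\mapsto(\kappa\cdot y)e$. For $\kappa=1$ this is the identity, and for $\kappa=\tilde w$ it is $ae\mapsto\frac12wa\,e$. This proves (ii).
\end{proof}

\begin{example}
For $K_0=k$ and $W=k$, we have $A=k[z]$. The action of $K$ then factors through Sweedler's Hopf algebra, and we obtain an irregular partial comodule of the kind found in \cite{ABCQV}. For $K_0=k$ and $W=k^n$, we obtain the polynomial ring in $n$ variables.
\end{example}

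\begin{example}
Let $k=\mathbb C$, and let $W$ have a basis $x_1,\dots,x_n$ with $n\geq3$. Define $E\in\End(W\ot W)$ by
\[
E(x_i\ot x_j)=\delta_{ij}\sum_l x_l\ot x_l .
\]
Choose $\mu$ with $\mu^2+n\mu+1=0$, and put $c=I+\mu E$. This is one of the Hecke symmetries studied in \cite{Gur}. The Temperley--Lieb relations for $E$ show that $c$ satisfies the braid equation, and $c$ is invertible because $1+n\mu\neq0$.

Identify $W^*$ with $W$ by means of the basis. The mate $W^*\ot W\to W\ot W^*$ of $c$ becomes $\mu I+E$, which is invertible because $\mu(\mu+n)=-1$. So $c$ is rigid. Every finite dimensional rigid braided vector space is a Yetter--Drinfeld module over a Hopf algebra with bijective antipode \cite{Tak}. Hence Theorem \ref{universal} applies, with
\[
A=\mathbb C\langle x_1,\dots,x_n\rangle/(x_1^2+\cdots+x_n^2).
\]
The numbers $a_d=\dim A_d$ satisfy $a_d\geq na_{d-1}-a_{d-2}$, so $a_d\geq2^d$ by induction. We obtain a cyclic partial comodule of exponential growth.

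A connected graded Noetherian algebra has subexponential growth \cite{SZ}. So $A$ is not Noetherian, and neither is $B$. Thus all three conclusions of Theorem \ref{basis} fail for this Hopf algebra, although the central element $u$ satisfies $u^2=1$.
\end{example}

\end{document}
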